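\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cyc}[1]{(\!(#1)\!)_{2n}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hNC}{\widehat{NC}}
\newcommand{\tNC}{\widetilde{NC}{}^D_c}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\full}{\mathrm{full}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\McSul}{\mathsf{McSul}^D}
\newcommand{\fuu}{f_{\uparrow\uparrow}}
\newcommand{\fud}{f_{\uparrow\downarrow}}
\newcommand{\fdu}{f_{\downarrow\uparrow}}
\newcommand{\fdd}{f_{\downarrow\downarrow}}

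\title[Noncrossing partition lattices with double points]{Noncrossing partition lattices of surfaces with double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a planar model for the whole McCammond-Sulway lattice in affine type $\widetilde D$, by adding one new kind of curve to Reading's symmetric noncrossing partitions of an annulus.
The same construction gives a lattice and a Garside structure for every marked surface, with any number of double points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper supplies the diagrams that are missing from the planar model for noncrossing partitions of affine type $\widetilde D$, and extends the completed model to all marked surfaces.
For a Coxeter element $c$ of an affine Coxeter group, the interval $[1,c]_T$ in the absolute order is often not a lattice.
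McCammond and Sulway~\cite{McSul} enlarged it to a lattice that serves as a Garside structure.
The enlarged lattice has planar models in types $\widetilde A$ and $\widetilde C$~\cite{affncA} and in type $\widetilde B$~\cite{affncD}.

In type $\widetilde D$, Reading \cite[Theorem~5.5]{affncD}, building on Brestensky's thesis~\cite{BThesis}, proved that the symmetric noncrossing partitions of an annulus with two double points model an interval $[1,c]_{T\cup L}$.
This interval lies strictly between $[1,c]_T$ and the McCammond-Sulway lattice, and it is not a lattice.
Reading describes each remaining element as a partition together with one of 18 permutations, and he notes the difficulty of finding diagrams from which both the order and the permutation can be read \cite[Section~6.4]{affncD}.
On other surfaces with double points, the symmetric noncrossing partitions form a graded poset that again need not be a lattice~\cite{surfnc}.

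We add one kind of curve, called a hoop.
In the annulus, a hoop is the symmetric closed curve through the double points, drawn with one copy of each double point on each side.
The four hoops and the four symmetric pairs of arcs joining the double points fall into two layers, which a diagram may use independently.
The partial order is containment, and the Kreweras complement exchanges the blocks with their complement.
A hoop is read as a permutation by moving each double point half a turn, in a direction given by its side.
We show that these diagrams model the whole McCammond-Sulway lattice, together with its multiplication (Theorem~\ref{isom}).

The construction makes no use of Coxeter groups.
For any genus and any number of boundary components and double points, the diagrams form a lattice with an additive rank function (Theorem~\ref{main}), and this lattice is a Garside structure (Theorem~\ref{garside}).
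The new diagrams are needed exactly when there are at least two double points (Corollary~\ref{iff}).
For a general surface, the Garside group is given by a presentation.
We realize the lattice by explicit permutations only in type~$\widetilde D$.

The closest earlier work, besides \cite{affncD,surfnc}, is Hanson and Reading's construction~\cite{HR} of the McCammond-Sulway lattices from modules over tame hereditary algebras.
Our perpendicularity relation is patterned on the one for modules, with hoops in the role of the non-rigid bricks in tubes of rank~$2$, although we use no representation theory.
Tags follow the idea of Fomin, Shapiro and Thurston~\cite{FST}, and a model for those tubes by curves in a twice-punctured disk appears in~\cite{Favre}.
Without double points, and for blocks that contain marked points, the lattice property is due to Reading~\cite{surfnc}.
Unlike~\cite{surfnc}, we allow blocks with no marked points, because they arise as complements.
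The passage from a lattice to a group uses Garside germs~\cite{Bessis,DDM}; compare Rump's treatment of orthomodular lattices~\cite{Rump}.

\section{Diagrams on a surface with double points}
In this section, we define diagrams on a closed surface and state the main theorem about them.
Surfaces with boundary appear in Section~\ref{boundary sec} as lower intervals.
We work modulo the symmetry used in \cite{affncD,surfnc}, so a double point is a single point whose two copies are recorded by tags.

\subsection{Ordinary diagrams}
Let $\Sigma$ be a closed connected oriented surface and let $P\subset\Sigma$ be a finite set of \newword{double points}.
We assume that $X=\Sigma\setminus P$ has negative Euler characteristic and is not a thrice-punctured sphere.
For each $p\in P$, fix a double cover of a small disk around $p$, branched at $p$.
A \newword{tag} on a sector at $p$ is a choice of one of its two lifts.

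The \newword{rank} of a compact connected subsurface $E\subseteq\Sigma$ is
\[\rk E=|P\cap\partial E|+2\,|P\cap\operatorname{int}E|-\chi(E).\]
We call $E$ \newword{trivial} if it is a disk containing at most one double point or an annulus containing none.
Nontrivial subsurfaces have positive rank.
The only trivial subsurface of positive rank is a disk with one interior double point.

An \newword{ordinary diagram} is a union $\Gamma$ of disjoint circles, possibly passing through double points, that cuts $\Sigma$ into nontrivial \newword{pieces}, with the following data.
The pieces are colored black and white, with opposite colors on the two sides of each circle, and the black sector at each point of $P\cap\Gamma$ is tagged.
The black pieces are the \newword{blocks}.
Diagrams are considered up to isotopy fixing $P$.

Fix a complete hyperbolic metric of finite area on $X$, so that the double points are cusps.
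We straighten all curves to geodesics, and we use the standard facts that geodesic representatives are unique and preserve disjointness and containment \cite[Section~1.2]{FM}.
A \newword{bigon} is a disk with exactly two double points, both on its boundary.
It collapses to a single geodesic.
Every other nontrivial subsurface becomes a \newword{region}: a connected open set bounded by finitely many disjoint simple geodesics, which meets a small neighborhood of each cusp in everything, in one spike, or in nothing.
A boundary geodesic with the region on both sides is a collapsed bigon, called a \newword{slit}.
Conversely, disjoint tagged regions and bigons are the blocks of an ordinary diagram as long as no two reach the same cusp and no closed boundary geodesic has blocks on both sides.

The geodesic rays to $p$ form a circle.
Write its double cover as $C_p=\mathbb R/4\mathbb Z$, oriented counterclockwise, with deck transformation $u\mapsto u+2$.
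A tagged region $U$ has a \newword{tag set} $J_p(U)\subseteq C_p$, which is all of $C_p$, the chosen open interval over the spike, or empty, according to the three possibilities above.
A tagged bigon has a one-point tag set at each end.
Containment of tagged regions includes containment of their tag sets.

\subsection{Seams, arcs, and hoops}
A \newword{seam} is a simple geodesic $\gamma$ from a cusp $p$ to a different cusp $q$.
Its left side is counterclockwise from $\gamma$ at $p$ and clockwise from $\gamma$ at $q$.
A disk around $\gamma$ straightens to a region called the \newword{pod} of $\gamma$, bounded by a closed geodesic called the \newword{rim}.
The only other simple geodesics in the pod that join cusps are two \newword{tight loops}, based at $p$ and at $q$.
The tight loop at $p$ divides the pod into the \newword{monogon at $p$}, which contains $\gamma$, and the \newword{crown at $p$}.

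\begin{lemma}\label{miss}
Let $A$ be a region or a seam that is disjoint from $\gamma$.
If $A$ does not reach $q$, then it misses the monogon at $p$.
If $A$ reaches neither $p$ nor $q$, then it misses the pod.
\end{lemma}
\begin{proof}
Cutting along $\gamma$ turns the monogon into an ideal triangle and turns the pod into an annulus.
A geodesic entering the triangle through the tight loop must cross $\gamma$ or end at $q$.
A geodesic entering the annulus through the rim must cross $\gamma$ or end at $p$ or $q$.
Apply this to $A$ or to its boundary geodesics.
\end{proof}

Choose coordinates on $C_p$ and $C_q$ so that $0$ and $2$ lie over $\gamma$.
A \newword{strand} on $\gamma$ is a pair $\br{i,j}\in(\mathbb Z/4)^2$ with $i\equiv j\pmod 2$.
If $i$ and $j$ are even, the strand is an \newword{arc}, with tag sets $\set i$ and $\set j$.
If they are odd, it is a \newword{hoop}, with the open intervals $(i-1,i+1)$ and $(j-1,j+1)$ as tag sets.
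Thus the tags of an arc point along the seam, and the tags of a hoop point to one side.

An arc is \newword{contained} in a bigon on $\gamma$ with the same tags.
It is contained in a tagged region $U$ if $\gamma\subset U$ and its tags lie in the tag sets of $U$, or if $\gamma$ is a side of $U$ and its tags are the endpoints of the tag sets adjacent to that side.
A hoop determines a tagged crown at $p$ and a tagged crown at $q$.
It is contained in $U$ if at least one of these crowns is.

The eight strands form two \newword{layers} of four, according to the value of $i-j$.
The \newword{successor} of $\br{i,j}$ is $\br{i+1,j+1}$.
A \newword{pattern} is a set of strands that meets each layer in nothing, in one strand, or in everything.
The 36 patterns form a lattice $\Lambda_\gamma$ under inclusion, whose top element we call $\full$.
The complement $Kt$ of a pattern $t$ is formed in each layer by exchanging nothing with everything and replacing a single strand by its successor.
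The rank of a pattern is a sum over the layers, where nothing, a hoop, an arc, and everything count $0$, $\frac12$, $1$, and $\frac32$.
A pattern is \newword{mixed} if it contains hoops from exactly one layer.

A diagram is \newword{split at $\gamma$} if $\Gamma$ does not cross the rim of $\gamma$.
Inside the pod, an ordinary diagram that is split at $\gamma$ looks like one of the rows of the following table, up to exchanging $p$ and $q$.
The entries $i$ and $j$ are determined by the tags.
\begin{equation}\label{table}
\begin{array}{l|l|c}
\text{black part of the pod}&\text{strands contained}&\text{rank}\\\hline
\text{nothing}&\emptyset&0\\
\text{a bigon}&\text{one arc }\br{i,j}&1\\
\text{the monogon at }p&\text{two arcs }\br{i,0},\br{i,2}&2\\
\text{the crown at }p&\text{two hoops }\br{i,1},\br{i,3}&1\\
\text{all but a slit along }\gamma&\text{a hoop }\br{i,j}\text{ and the other layer}&2\\
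\text{everything}&\full&3
\end{array}
\end{equation}
In the fifth row, for example, the two sides of the slit give the arcs $\br{i-1,j+1}$ and $\br{i+1,j-1}$, and the two crowns give the hoops $\br{i,j}$, $\br{i,j+2}$, and $\br{i+2,j}$.
The table lists exactly the 18 unmixed patterns, and in each row the rank of the black part is the rank of the pattern.

\subsection{Diagrams and their partial order}
A \newword{diagram} is defined like an ordinary diagram, except that a piece that is a pod may carry a mixed pattern instead of a color.
Adjacent pieces must not be both black or both white.
The rank of a diagram is the sum of the ranks of its blocks and mixed patterns.

The \newword{Kreweras complement} $Kx$ of a diagram $x$ exchanges black and white and replaces each mixed pattern $t$ by $Kt$.
If the old black tag set at a point of $P\cap\Gamma$ has closure $[u_0,u_1]$, then the new one has closure $[u_1,u_0+2]$.
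Thus $K^2$ adds $2$ to all tags.
Summing over the pieces gives
\begin{equation}\label{total}
\rk x+\rk Kx=r,\qquad\text{where }r=2|P|-\chi(\Sigma).
\end{equation}

A \newword{panel} is a tagged region with no slit or tight loop in its boundary.
A \newword{tile} is a panel or a strand.
Let $\T(x)$ be the set of tiles that are contained in a block of $x$ or belong to a mixed pattern of $x$.
Write $x\le y$ if $\T(x)\subseteq\T(y)$, and write $\hNC(\Sigma)$ for the set of diagrams with this relation.
The all-white and all-black diagrams are $\hat0$ and $\hat1$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item\label{main lat}
$\hNC(\Sigma)$ is a lattice and $K$ is an anti-automorphism of it.
\item\label{main ord}
Ordinary diagrams satisfy $x\le y$ if and only if, after an isotopy, each block of $x$ lies in a block of $y$ with compatible tags.
The ordinary diagrams generate the lattice.
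\item\label{main rk}
Rank is strictly increasing, and $\rk(x\vee z)=\rk x+\rk z$ whenever $z\le Kx$.
\end{enumerate}
\end{theorem}

We record a few consequences of \eqref{table}.
If $x$ is split at $\gamma$, then the strands on $\gamma$ in $\T(x)$ form a pattern $t$, and the pattern of $Kx$ is $Kt$.
A diagram containing a hoop on $\gamma$ is split at $\gamma$.
Hence
\begin{equation}\label{split}
x\text{ is split at }\gamma\iff x\text{ or }Kx\text{ contains a hoop on }\gamma.
\end{equation}
If $x$ is split at $\gamma$ and $t$ is any pattern, we write $x[t]$ for the diagram that agrees with $x$ outside the pod and has pattern $t$.
(The rim is added to $\Gamma$ or erased as needed.)

Call $\gamma$ \newword{active} in $x$ if $x$ is split at $\gamma$ with a pattern other than $\emptyset$ and $\full$.
The active seams have disjoint pods, because the rim of an overlapping pod would cross~$\Gamma$.
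Deleting the closures of these pods from the blocks of $x$ leaves a set of panels.
These panels, together with the strands in the active patterns, form the finite set $\G(x)\subseteq\T(x)$ of \newword{generators} of $x$.

\section{The lattice property and the rank function}
In this section, we prove Theorem~\ref{main} by identifying the sets $\T(x)$ as the closed sets for a perpendicularity relation on tiles.

\subsection{Perpendicular tiles}
For $u,v\in C_p$, write $u\preceq v$ if $v-u\in[0,2]$.
The \newword{support} of a tile is its region or its seam, and a tile meets a set if its support does.
For strands $a$ and $b$ on the same seam, write $a\perp b$ if they are in different layers or $b$ is the successor of $a$.
For any other two tiles, write $a\perp b$ if their supports are disjoint and
\[u\preceq v\qquad\text{for all }p\in P,\ u\in J_p(a),\ v\in J_p(b).\]
Let $\A^\perp=\set{b:a\perp b\text{ for all }a\in\A}$.
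For a pattern $t$ on $\gamma$, the strands on $\gamma$ in $t^\perp$ form the pattern $Kt$.

\begin{lemma}\label{pod}
Let $b$ be a tile that is not a strand on $\gamma$.
If $b$ misses the pod of $\gamma$, then $a\perp b$ and $b\perp a$ for all strands $a$ on $\gamma$.
Otherwise, the strands $a$ on $\gamma$ with $a\perp b$ include no hoop and at most one arc from each layer.
The same holds for those with $b\perp a$.
\end{lemma}
\begin{proof}
The first assertion is clear, and so is the second when $b$ meets $\gamma$.
In the remaining case, Lemma~\ref{miss} says that $b$ reaches an end of $\gamma$, where it has a tag $v\notin\set{0,2}$.
Exactly one of $u=0$ and $u=2$ satisfies $u\preceq v$, and each open half-circle between them contains a point that does not.
The two arcs of a layer have different tags at each end.
The relation $v\preceq u$ is handled in the same way.
\end{proof}

The next two propositions are proved in Sections~\ref{krew sec} and~\ref{core sec}.

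\begin{proposition}\label{krew}
Every diagram $x$ satisfies $\T(Kx)=\T(x)^\perp=\G(x)^\perp$.
\end{proposition}

\begin{proposition}\label{core}
For every finite set $\A$ of tiles, there is a diagram $w$ with $\T(w)=\A^\perp$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{main lat}), assuming Propositions~\ref{krew} and~\ref{core}]
The set $\T(x)$ determines $\T(Kx)$, so by \eqref{split} it determines the active seams and their patterns.
The generating panels are the maximal panels in $\T(x)$ that miss the active pods.
Thus $\T(x)$ determines $x$, and $\le$ is a partial order.

By Proposition~\ref{krew}, $K$ reverses the order.
Since $K^2$ is an automorphism, $K$ is an anti-automorphism.
The set $\T(Kx)\cap\T(Kz)=(\G(x)\cup\G(z))^\perp$ has the form $\T(w)$ by Proposition~\ref{core}.
Therefore meets exist, and so do joins.
\end{proof}

\subsection{Proof of Proposition~\ref{krew}}\label{krew sec}
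It suffices to show that $\T(Kx)\subseteq\T(x)^\perp$ and $\G(x)^\perp\subseteq\T(Kx)$.
Colors refer to $x$.
For the first inclusion, take $a\in\T(x)$ and $b\in\T(Kx)$.

\case{Case 1.}
Both tiles are strands on a seam $\gamma$.
If $x$ is split at $\gamma$, then $a\perp b$ because the two patterns are complements.
Otherwise both are arcs and $\gamma$ is not a bigon, so $\gamma$ is a side of a black region and of a white region.
The tags inherited from the two sides agree at one end and differ at the other.
Thus $a$ and $b$ are in different layers.

\case{Case 2.}
One tile is a hoop on $\gamma$, and the other is not on $\gamma$.
By Lemma~\ref{pod}, we need only show that the other tile misses the pod.
Exchanging colors if necessary, suppose $a$ is the hoop.
Either the pod is mixed or its white part is at most a monogon or bigon.
A monogon contains no panel and no seam except $\gamma$, so we are done unless $b$ is also a hoop.
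If the pods of $a$ and $b$ met, then their rims would cross and the inner sides of the rims would overlap.
This is impossible, because one is black or mixed and the other is white or mixed.

\case{Case 3.}
Neither tile is a hoop, and they are not on the same seam.
They lie in, or along sides of, different pieces, so their supports are disjoint.
A common cusp lies on $\Gamma$, and the tag sets there lie in $[u_0,u_1]$ and $[u_1,u_0+2]$.
Thus $a\perp b$.

\medskip
For the second inclusion, take $b\in\G(x)^\perp$.
Suppose first that $b$ is a strand on a seam where $x$ is split, with pattern $t$.
Then $t\ne\full$, since otherwise $b$ would meet a generating panel.
Thus $t\subseteq\G(x)$, so $b\in Kt\subseteq\T(Kx)$.

Now suppose $b$ is not such a strand.
Then $b$ is not a hoop, because otherwise Lemma~\ref{pod} would force all generators to miss its pod, and $x$ would be split at its seam.
By Lemma~\ref{pod}, $b$ misses every active pod whose pattern contains a hoop.
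It also misses the generating panels and black bigons.
Being perpendicular to both arcs of a black monogon, it does not reach the interior cusp, so it misses the monogon by Lemma~\ref{miss}.
Therefore $b$ is a panel or arc in a white region, or an arc along a side of one.

It remains to check the tags at a cusp on $\Gamma$ reached by $b$.
Some generator has a tag $u$ in the black interval $[u_0,u_1]$ that does not lie over the same ray as a given tag $v$ of $b$.
Exactly one of $v$ and $v+2$ is $\succeq u$, and it is the one in $[u_1,u_0+2]$.
Hence $b\in\T(Kx)$.
\qed

\subsection{Proof of Proposition~\ref{core}}\label{core sec}
Let $Z$ be the closure of the union of the supports of the tiles in $\A$.
Let $J_p$ be the union of their tag sets at $p$, and set
\[Q_p=\set{v\in C_p:u\preceq v\text{ for all }u\in J_p}.\]
Call $p$ \newword{free} if $J_p$ is empty, \newword{passable} if it is not free and $Q_p$ has interior, and \newword{blocked} otherwise.
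If $p$ is passable, then $J_p$ spans an interval $[u_0,u_1]$ of length less than $2$, and $Q_p=[u_1,u_0+2]$.
The interior of $Q_p$ is then a tag on one spike of $X\setminus Z$, which we call \newword{allowed}.
All other spikes are \newword{forbidden}.
We build $w$ in two steps.

\case{Cores.}
Each component $V$ of $X\setminus Z$ is locally convex.
Shrink $V$ slightly, cut off its forbidden spikes, and add its free cusps and the tips of its allowed spikes.
The result is a tagged subsurface $E_V$ of $\Sigma$.
When $E_V$ is nontrivial, we call its straightening the \newword{core} of $V$.
In the universal cover, the core is given by the convex hull of the limit set of $\pi_1(V)$ and the tips of the allowed spikes.
Thus it lies in $V$ or is a bigon along a side of $V$.
For the same reason, a panel in $V$, or an arc in $V$ or along a side of $V$, is contained in a core if and only if each of its ends is free or lies in an allowed spike with the inherited tag.

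No two cores reach the same cusp.
A closed geodesic with cores on both sides is disjoint from $Z$, because $Z$ is a union of seams and closures of regions.
Such a geodesic is therefore interior to one core.
Thus the cores are the blocks of an ordinary diagram.

\case{Thin seams.}
For a seam $\gamma$, let $t_\gamma$ be the set of strands on $\gamma$ in $\A^\perp$.
Call $\gamma$ \newword{isolated} if every tile of $\A$ that meets its pod is a strand on $\gamma$.
Call $\gamma$ \newword{thin} if $\gamma\subset Z$, both ends of $\gamma$ are blocked, and $t_\gamma\neq\emptyset$.

If $\gamma$ is thin, then $t_\gamma$ is a pattern with hoops from at most one layer.
When $\gamma$ is not isolated, this follows from Lemma~\ref{pod}.
When $\gamma$ is isolated, its ends are blocked because $\A$ contains a hoop on $\gamma$ or both arcs of a layer.
That layer contributes no hoop to $t_\gamma$.

A thin seam is the support of a strand in $\A$ or a side of a panel in $\A$, and no tile of $\A$ crosses it.
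Thus there are finitely many thin seams and no two cross.
Suppose two of them share an end $p$.
By Lemma~\ref{pod}, neither carries a hoop of $\A$ or of $\A^\perp$, so both carry arcs of $\A^\perp$ with tags in $Q_p$.
These tags lie over different rays, so $Q_p$ has interior.
This contradicts the fact that $p$ is blocked.

By Lemma~\ref{miss}, the pods of the thin seams are therefore disjoint from each other and from the cores.
Let $w$ be obtained from the cores by giving each thin seam the pattern $t_\gamma$.
This adds bigons, monogons and mixed pods, and does not change the cores.

\medskip
A panel is in $\A^\perp$ if and only if it misses $Z$ and its tag sets lie in the $Q_p$, that is, if and only if it is contained in a core.
The strands of $w$ on thin seams are correct by construction.
It remains to compare $t_\gamma$ with the strands of $w$ on a seam $\gamma$ that is not thin.

\case{Case A.}
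The seam $\gamma$ is isolated.
Let $s$ be the set of strands of $\A$ on $\gamma$.
If $s$ contains a hoop or both arcs of a layer, then both ends are blocked.
Then $t_\gamma$ is empty and no core meets the pod.
Otherwise, $s$ is a pattern from the first three rows of \eqref{table}.
A core then fills the white part of the pod in that row, tagged as in the Kreweras complement.
Thus $w$ has pattern $Ks=t_\gamma$.

\case{Case B.}
The seam $\gamma$ is not isolated.
Then $t_\gamma$ contains no hoop.
Neither does $w$ on $\gamma$: if a core contained a crown of $\gamma$, then every tile of $\A$ meeting the pod would lie in the complementary monogon, and $\gamma$ would be isolated.
So let $b$ be an arc on $\gamma$.

If $\gamma\not\subset Z$, then $b\in\A^\perp$ exactly when $\gamma$ lies in some $V$ and its tags are interior to $Q_p$ and $Q_q$.
This is when $b$ is contained in a core.
If $\gamma\subset Z$ and both ends are blocked, then $b$ is in neither set.
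We may therefore assume that $\gamma\subset Z$ and $p$ is passable.
Then $\A$ has no hoop on $\gamma$.
Choose coordinates so that $b=\br{0,0}$.

Suppose $b$ is contained in a core, say along the left side of $\gamma$.
Then $Q_p$ begins at $0$ and $Q_q$ ends at $0$, so $J_p\subseteq(-2,0]$ and $J_q\subseteq[-2,0)$.
The only strand on $\gamma$ that $\A$ can contain is $\br{0,2}$, which is in the other layer from $b$.
The other tiles of $\A$ miss $\gamma$ and satisfy the condition on tags.
Thus $b\in\A^\perp$.

Conversely, suppose $b\in\A^\perp$.
Then $J_p,J_q\subseteq[-2,0]$, and the only strands on $\gamma$ that $\A$ can contain are $\br{0,2}$ and $\br{2,0}$.
Since $\gamma\subset Z$ and $p$ is passable, the closure of $J_p$ contains exactly one of $0$ and $-2$.
Suppose it contains $0$, so that $Q_p$ begins at~$0$.
Then $\br{2,0}\notin\A$, and no panel of $\A$ lies along the left side of $\gamma$.
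These are the only two ways that $0$ could be in the closure of $J_q$.
Hence that closure contains $-2$ but not $0$, so $q$ is passable and $Q_q$ ends at $0$.
Thus $b$ runs along the left side of $\gamma$ between two allowed spikes, and is contained in a core.
If the closure of $J_p$ contains $-2$ instead, the same argument applies to the right side.
\qed

\subsection{Split diagrams and ordinary diagrams}

\begin{lemma}\label{product}
Let $O_\gamma$ be the set of diagrams that are split at $\gamma$ with empty pattern.
Then $O_\gamma$ is a lower interval, and the diagrams split at $\gamma$ form a sublattice.
The map $(y,t)\mapsto y[t]$ is an isomorphism from $O_\gamma\times\Lambda_\gamma$ to this sublattice, with $\rk y[t]=\rk y+\rk t$.
\end{lemma}
\begin{proof}
We have $y\in O_\gamma$ if and only if $Ky\ge\hat0[\full]$, so $O_\gamma$ is a lower interval.
For $y\in O_\gamma$, we have $\G(y[t])^\perp=\G(y)^\perp\cap t^\perp$.
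This holds by definition if $t\ne\full$.
If $t=\full$, it holds because $t^\perp$ is the set of tiles missing the pod.
Thus $y[t]=y\vee\hat0[t]$.

Lemma~\ref{pod} also gives $(s\vee t)^\perp=s^\perp\cap t^\perp$ for patterns $s$ and $t$.
Thus the map, which is a bijection onto the split diagrams, preserves joins.
The split diagrams are permuted by $K$, so they are closed under meets too.
The rank formula follows from \eqref{table}, because rank is additive under gluing along a rim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{main ord})]
Containment of blocks implies containment of tiles.
Conversely, suppose $x\le y$ are ordinary.
The generating panels of $x$ lie in blocks of~$y$.
Let $\gamma$ be active in $x$.
If $y$ is split at $\gamma$, then \eqref{table} shows that the black part of the pod in $x$ lies in the black part in $y$.

If $y$ is not split at $\gamma$, then $x$ has no hoop on $\gamma$, so it has a bigon or monogon there.
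A bigon is contained in a block of $y$ by definition.
For the monogon at $p$, the diagram $y$ has arcs on $\gamma$ with both tags at $q$, and $\gamma$ is not a slit of $y$.
Thus $\gamma$ and $q$ are interior to a block of $y$, and this block contains the monogon by Lemma~\ref{miss}.
Different blocks of $y$ never meet along a rim, so every block of $x$ lies in one block of $y$.
The inclusions persist when the bigons are thickened.

Each tile is the only generator of some diagram, and by Proposition~\ref{krew}, $x$ is the join of these diagrams over $\G(x)$.
The diagram of a panel or arc is ordinary.
The diagram of a hoop is the meet of its two crowns, by Lemma~\ref{product}.
\end{proof}

\subsection{Additivity of rank}

\begin{proposition}\label{additive}
If $z\le Kx$, then $\rk(x\vee z)=\rk x+\rk z$.
If also $x\vee z=\hat1$, then $z=Kx$.
\end{proposition}
\begin{proof}
Suppose some seam is active in $x$ or $z$, and both are split there, with patterns $s$ and $t$.
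Since $t\subseteq Ks$, a check in each layer shows that $\rk(s\vee t)=\rk s+\rk t$, and that $s\vee t=\full$ only if $t=Ks$.
By Lemma~\ref{product}, the proposition for $x$ and $z$ follows from the proposition for $x[\full]$ and $z[\emptyset]$, which have fewer active seams.
Thus we may assume that there is no such seam.

If one of $x$ and $z$ contains a hoop on $\gamma$, then the other is split at $\gamma$, by \eqref{split} and the relations $z\le Kx$ and $K^2x\le Kz$.
Hence no active pattern contains a hoop.
Therefore $x$ and $z$ are ordinary, and each of their blocks is a panel, bigon or monogon.
In particular there are no slits.
By Theorem~\ref{main}(\ref{main ord}), the blocks of $z$ lie in the white pieces of $x$.

Construct $w=K(x\vee z)$ as in Section~\ref{core sec}, from $\A=\G(x)\cup\G(z)$.
Enlarge $Z$ by adding the monogons of $x$ and $z$.
This trims ideal triangles from the components $V$ without changing the isotopy classes of the $E_V$.
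Now $Z$ is the closure of the union of the blocks, and each $V$ is bounded by complete geodesics.

At a cusp reached by both $x$ and $z$, their sectors leave two gaps.
Going counterclockwise, the gap from $x$ to $z$ is forbidden and the gap from $z$ to $x$ is allowed.
All other spikes of $X\setminus Z$ are allowed.
A gap is empty exactly when the two blocks share the geodesic that bounds it.
(A bigon that shares a side of a panel is regarded as lying opposite the panel.)
Since counterclockwise means left at one end of a geodesic and right at the other, we have the following fact.
\begin{equation}\label{gaps}
\text{\parbox{0.8\textwidth}{Each shared geodesic joining cusps makes an empty forbidden gap at one end and an empty allowed gap at the other.}}
\end{equation}

There are no thin seams.
A thin seam $\gamma$ could not be isolated, since it would then be active in one diagram with the other split there.
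Thus it would carry an arc of $w$, so its ends would not be interior to blocks.
An end on the boundary of just one block is passable, as there are no slits.
Hence both ends of $\gamma$ would be empty allowed gaps along $\gamma$, contradicting \eqref{gaps}.

If $V$ has $k$ interior cusps, $m^+$ allowed spikes and $m^-$ forbidden spikes, then the Gauss-Bonnet formula gives
\begin{equation}\label{GB}
\rk E_V=\frac{\operatorname{area}V}{2\pi}+k+\frac{m^+-m^-}2.
\end{equation}
Along a boundary component of $V$, the forbidden spikes are the passages between sides of $x$ and sides of $z$ in one direction.
There are equally many passages in the other direction, and these are allowed spikes.
Thus $m^+\ge m^-$ and $\rk E_V>0$.
If $E_V$ were trivial, then $V$ would be a once-punctured disk with no spikes, bounded by a closed geodesic, which is impossible.
Thus every $V$ has a core, and these cores are the blocks of $w$.

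Formula \eqref{GB}, with $m^-=0$, also gives the rank of each block of $x$ and $z$.
Add it over these blocks and all $V$.
The area terms add up to $|P|-\chi(\Sigma)$.
Each cusp contributes $1$, plus $\frac12$ for an empty forbidden gap and minus $\frac12$ for an empty allowed gap.
These corrections cancel by \eqref{gaps}.
Thus $\rk x+\rk z+\rk w=r$, and \eqref{total} gives the first assertion.

If $x\vee z=\hat1$, then $w=\hat0$, so there are no components $V$.
The white pieces of $x$ are all regions, and they are filled by regions of $z$.
No geodesic has regions of $z$ on both sides, so each white region of $x$ is a block of $z$, and $z$ has no other blocks.
Since $z\le Kx$, the tags agree with those of $Kx$, and $z=Kx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(\ref{main rk})]
It remains to show that rank is strictly increasing.
If $x<y$, then $Ky<Kx$, so $x\vee Ky\neq\hat1$ by Proposition~\ref{additive}.
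Every diagram except $\hat0$ has positive rank, so \eqref{total} gives $\rk x+(r-\rk y)=\rk(x\vee Ky)<r$.
\end{proof}

\section{Garside structures and surfaces with boundary}
We now show that every lower interval in $\hNC(\Sigma)$ is a Garside structure, and we realize surfaces with boundary as lower intervals.
As in~\cite{McSul}, a Garside structure may be infinite.

\subsection{The interval group}
Define a partial product by $x*z=x\vee z$ when $z\le Kx$.

\begin{lemma}\label{germ}
The product $(x*y)*z$ is defined if and only if $x*(y*z)$ is, and then they are equal.
If $x\le y$, then $Kx\wedge y$ is the unique solution $z$ of $x*z=y$, and $K^{-1}x\wedge y$ is the unique solution of $z*x=y$.
\end{lemma}
\begin{proof}
Since $K(x\vee y)=Kx\wedge Ky$, each triple product is defined exactly when $y\le Kx$, $z\le Kx$, and $z\le Ky$.
Now suppose $x\le y$.
By Theorem~\ref{main}(\ref{main rk}) and \eqref{total}, the element $Kx\wedge y=K(K^{-1}y*x)$ has rank $\rk y-\rk x$.
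Thus $x*(Kx\wedge y)$ is below $y$ and has the same rank, so it equals $y$.
Any solution is below $Kx\wedge y$ and has the same rank, which gives uniqueness.
The other equation is handled similarly, using $K^{-1}x\wedge y=K^{-1}(x*Ky)$.
\end{proof}

Fix a diagram $e$ and write $K_ex=Kx\wedge e$.
By Lemma~\ref{germ}, $K_e$ is an anti-automorphism of $[\hat0,e]$ and $x*K_ex=e$.
Let $G_e^+$ and $G_e$ be the monoid and group generated by $[\hat0,e]$, with relations $\hat0=1$ and $xz=x*z$ whenever $x*z$ is defined.

\begin{theorem}\label{garside}
The monoid $G_e^+$ is cancellative and embeds in $G_e$.
The lattice $[\hat0,e]$ embeds in $G_e^+$ as a Garside family.
It is the poset of left divisors of $e$ and also the poset of right divisors of $e$.
Thus it is the interval $[1,e]$ in $G_e$, when the generators are weighted by rank.
\end{theorem}
\begin{proof}
By \cite[Corollary~5.25]{DDM}, an associative, left-cancellative, right-Noetherian germ that admits right least common multiples is a Garside germ.
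That is, it embeds as a Garside family in the monoid it presents, and this monoid is left-cancellative.
Lemma~\ref{germ} shows that $[\hat0,e]$ is an associative germ, cancellative on both sides, in which both divisibility orders are $\le$.
It is a lattice, and it is Noetherian by Theorem~\ref{main}(\ref{main rk}).
Thus the cited result and its mirror image both apply.

By associativity, the defining relations preserve the property that a word multiplies out in the germ.
Every word for $e$ therefore has this property, which identifies the divisors of $e$ and their order.
The relations give $xe=e\,K_e^2x$, so every element of $G_e^+$ left-divides a power of $e$.
By Ore's theorem, $G_e^+$ embeds in $G_e$.
Finally, rank extends to a homomorphism $G_e\to\frac12\mathbb Z$, so the words of least weight for $e$ are the positive ones.
\end{proof}

\subsection{Surfaces with boundary}\label{boundary sec}
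Let $S$ be a compact connected oriented surface with nonempty boundary.
Let $M$ be a finite set of marked points on the boundary, and let $P$ be a finite set of interior double points.
Assume that $S$ is not a disk with at most one of these points or an annulus with none.

Cap each boundary component with a one-holed torus to obtain $\Sigma$, and declare $M\cup P$ to be the double points of $\Sigma$.
Tag $S$ arbitrarily at $M$, and let $e$ be the diagram whose only block is $S$.
Define $\hNC(S)=[\hat0,e]$.
By Theorems~\ref{main} and~\ref{garside}, this is a lattice and a Garside structure.

The ordinary diagrams in $\hNC(S)$ are those whose blocks can be drawn in $S$.
Their tags at $M$ are inherited from $S$ and can be forgotten.
If a diagram in $\hNC(S)$ has a mixed pod, then $e$ contains a hoop on its seam.
No white piece of $e$ lies in a pod, so by \eqref{table} the pod lies in $S$ and both ends of the seam are in $P$.

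\begin{corollary}\label{iff}
The ordinary diagrams in $\hNC(S)$ form a lattice if and only if $|P|\le1$.
\end{corollary}
\begin{proof}
If $|P|\le1$, every diagram is ordinary.
Otherwise, take a seam in $S$ with both ends in $P$, and consider the mixed pattern consisting of one whole layer.
By Lemma~\ref{product}, it is the join of two bigons and also the meet of two diagrams from the fifth row of \eqref{table}.
Those bigons thus have no least ordinary upper bound.
\end{proof}

\section{The McCammond-Sulway lattice in type $\widetilde D$}
In this section, we specialize to a disk with two double points and read its diagrams as permutations.
We use the notation of~\cite{affncD} for type $\widetilde D_{n-1}$, with $n\ge5$, and fix $c=s_0\cdots s_{n-1}$.
Other Coxeter elements are obtained by conjugating and renumbering, as in \cite[Section~6.5]{affncD}.

\subsection{Diagrams in the annulus}
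Let $D$ be Reading's annulus, with its half-turn symmetry $\phi$ and its double points numbered $\pm1$ and $\pm(n-1)$.
The map $\perm^D$ reads the boundary of each block as a cycle, keeping the block on the right.
It also exchanges the two copies of each double point interior to a block.
We use the following results.

\begin{enumerate}
\item[(R1)]
\cite[Theorems~5.2 and~5.5]{affncD}
The map $\perm^D$ is an isomorphism from the poset $\tNC$ of symmetric noncrossing partitions of $D$ to $[1,c]_{T\cup L}$.
The length of the image of a partition is $n-1$, minus the number of pairs of distinct non-annular blocks, plus the number of symmetric annular blocks.
\item[(R2)]
\cite[Section~6.4 and Theorem~6.14]{affncD}
As a binary relation, the McCammond-Sulway lattice $\McSul$ is the union of its subposets $[1,c]_{T\cup L}$ and $\perm_1\times[1,c_2]\times[1,c_3]$.
The three factors commute.
Their tops $c_1,c_2,c_3$ have product $c$.
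The two subposets intersect in $\perm_1\times\perm_{23}$.
\end{enumerate}

Here $\perm_1$ is the image of the interval below the pair of dangling annuli that contain all of the boundary points.
Similarly, $\perm_{23}$ is the image of the interval below the symmetric dangling annulus.
We have $c_2=\cyc{1\ \ \overline{-n-1}}$ and $c_3=\cyc{1\ \ \overline{-n+1}}$, and each of these has four incomparable elements between it and the identity:
\begin{align*}
[1,c_2]&:\quad\cyc{1\ \ {n-1}},\quad\cyc{1\ \ {-n-1}},\quad\fud,\quad\fdu,\\
[1,c_3]&:\quad\cyc{1\ \ {n+1}},\quad\cyc{1\ \ {-n+1}},\quad\fuu,\quad\fdd.
\end{align*}
The two arrows on an $f$ say whether it puts an upper or a lower bar on $1$ and on $n-1$.
A bar is a shift by half a period, and each $f$ has length $\frac12$.
The loops at double points are $\ell_1=\fuu\fud$, $\ell_{n-1}=\fuu\fdu$, and their inverses.
The elements of $\perm_{23}$ are those elements of $[1,c_2]\times[1,c_3]$ whose reduced words involve no $f$ or two of them.

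Let $S=D/\phi$, a disk with $n-3$ marked points and two double points, and define $e$ as in Section~\ref{boundary sec}.
We use $D\to S$ as the double cover at each double point.
A tag picks out the lift that contains the positive copy of the double point.

\begin{lemma}\label{dictionary}
Lifting to $D$ is an isomorphism from the poset of ordinary diagrams in $\hNC(S)$ to $\tNC$.
It takes rank to the length in \textup{(R1)}.
\end{lemma}
\begin{proof}
A hole in a block must contain a nontrivial disk.
It contains no marked points, so it contains both double points.
Thus every block is a disk or an annulus.
A disk with zero, one, or two interior double points lifts to a pair of disks, a symmetric disk, or a symmetric annulus, respectively.
Bigons give the curve blocks of~\cite{affncD}, and a disk with one double point inside and one on its boundary gives a stitched disk.
An annulus lifts to a pair of annuli, and points in no block give singleton blocks.

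These are exactly the blocks allowed in \cite[Section~5.1]{affncD}.
The limit of two annular blocks imposed there is our exclusion of trivial white annuli.
The orders agree by Theorem~\ref{main}(\ref{main ord}).
Finally, the rank of a block is the number of marked and double points in it, decreased by $1$ if it lifts to a pair of disks and increased by $1$ if it lifts to a symmetric annulus.
\end{proof}

There is only one seam $\gamma$ in $S$ joining the two double points, and it lifts to the core circle of $D$.
An odd tag is a side of this circle.
Thus we draw a hoop as the core circle, with the positive copy of each double point on the side named by its tag and the negative copy on the other side.
By the fifth row of \eqref{table}, one layer consists of the arcs joining $1$ to $n-1$ and the hoops separating these two points.
The other layer consists of the arcs joining $1$ to $-(n-1)$ and the remaining hoops.

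Each nonempty layer of a pattern $t$ is read as follows.
\begin{itemize}
\item An arc gives the reflection that $\perm^D$ reads from it.
\item A hoop puts an upper bar on the double points on its inner side and a lower bar on those on its outer side.
\item A whole layer exchanges the double points joined by its arcs, sending each halfway between its images under the two reflections.
This gives $c_2$ or $c_3$.
\end{itemize}
Let $\psi(t)$ be the product of the two readings.
Define $\perm(x)=\perm^D(x)$ if $x$ is ordinary.
Every other diagram is $y[t]$ for a unique ordinary $y\le e[\emptyset]$ and mixed pattern $t$, and we define $\perm(y[t])=\perm^D(y)\,\psi(t)$.

\subsection{Isomorphism}

\begin{theorem}\label{isom}
The map $\perm$ is an isomorphism from $\hNC(S)$ to $\McSul$ that takes rank to length.
It satisfies
\[\perm(K_ex)=\perm(x)^{-1}c\qquad\text{and}\qquad\perm(x*z)=\perm(x)\perm(z).\]
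In particular, $G_e$ is the interval group of McCammond and Sulway.
\end{theorem}
\begin{proof}
By the description of the layers, $\psi$ is an isomorphism from $\Lambda_\gamma$ to $[1,c_2]\times[1,c_3]$.
It takes rank to length and takes the unmixed patterns onto $\perm_{23}$.
The map $t\mapsto\perm^D(\hat0[t])$ is another isomorphism from the unmixed patterns to $\perm_{23}$.
The two agree on bigons by definition.
They also agree on crowns, because a crown whose inner lift contains the double point $i$ is read as $\ell_i$, and this is the product of the readings of its two hoops.
By \eqref{table}, an unmixed pattern is determined by the bigons and crowns below it, so the two isomorphisms are equal.

The cycles of an ordinary split diagram are read separately inside and outside the pod.
Hence $\perm(y[t])=\perm^D(y)\psi(t)$ for every pattern $t$.
By Lemma~\ref{product}, $\perm$ is an isomorphism from the diagrams split at $\gamma$ to $\perm_1\times[1,c_2]\times[1,c_3]$.
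By Lemma~\ref{dictionary} and (R1), it is an isomorphism from the ordinary diagrams to $[1,c]_{T\cup L}$.
Both take rank to length.

Suppose $x\le y$ and one of them is not ordinary.
Then $y$ or $Kx$ contains a hoop on $\gamma$, and both diagrams are split at $\gamma$ by \eqref{split}.
Thus the order on $\hNC(S)$ is the union of the orders on the ordinary diagrams and on the split diagrams.
The first assertion now follows from (R2).

\case{Complements of ordinary diagrams.}
Draw $x$ so that its blocks meet $\partial S$ only at marked points, and put a small black disk at each marked point that is in no block.
Near each marked point, the rest of $S$ has two sectors.
Keep the one that follows the black sector counterclockwise, and retract the other from the point.
Tag the resulting white components as in $Kx$ and discard the trivial ones, all of which have rank $0$.
This gives a diagram $x^*\le Kx\wedge e$.
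Cutting $S$ into its black and white parts raises the Euler characteristic by $|M|$, so $\rk x+\rk x^*=\rk e$.
Therefore $x^*=K_ex$.

Now read $x^*$ in the universal cover of $D$.
With its block on the right, a boundary path arrives at a point along the first ray of its sector and leaves along the last ray, in counterclockwise order.
From a marked point $i$, the boundary of $x^*$ follows $\partial D$ towards $c(i)$.
It then follows the boundary of $x$ backwards to $\perm(x)^{-1}c(i)$.
From a double point $i$ on $\Gamma$, it leaves along the first ray of the black sector of the opposite copy $c(i)$, and again runs backwards to $\perm(x)^{-1}c(i)$.
At a double point off $\Gamma$, exactly one of $x$ and $x^*$ exchanges the two copies.
Thus $\perm(K_ex)=\perm(x)^{-1}c$.

\case{Complements of the remaining diagrams.}
By Lemma~\ref{product}, $K_e(y[t])=(K_ey)[Kt]$.
The ordinary case with $t=\emptyset$ shows that the readings outside the pod have product~$c_1$.
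The ordinary case then gives $\psi(t)\psi(Kt)=c_2c_3$ for all unmixed~$t$.
Each single strand occurs in an unmixed pattern whose other layer is empty or whole.
Thus the identity holds in each layer separately, and so it holds for all~$t$.

\case{Products.}
Suppose $z\le K_ex$.
Then $\perm(z)\le\perm(x)^{-1}c$, so $\perm(x)\perm(z)$ equals $\perm(y)$ for some $y\ge x$ of rank $\rk x+\rk z$.
In the equation
\[c\,\perm(z)^{-1}=\bigl(c\,\perm(y)^{-1}\bigr)\perm(x)\]
the lengths add, so $K_e^{-1}y\le K_e^{-1}z$.
Thus $z\le y$, and comparing ranks gives $y=x*z$.
By Lemma~\ref{germ}, every relation $x\le y$ arises from such a product.
Hence $G_e$ and the interval group of $\McSul$ have the same presentation.
\end{proof}

\end{document}
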